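\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setting}[theorem]{Setting}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Rc}{\mathcal R}
\newcommand{\RUC}{\mathrm{RUC}_b}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Out}{\operatorname{Out}}
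\newcommand{\FC}{\operatorname{FC}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\de}{\mathrm d}
\newcommand{\ie}{\mathrm i}

\begin{document}

\title[Rigidity of algebras of integral operators]{Rigidity of algebras of convolution-dominated integral operators on locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Banach $*$-algebra of convolution-dominated integral operators on a unimodular locally compact group determines the group, up to finite-index subgroups and elements with finite conjugacy classes. For connected Lie groups it determines the Lie algebra. We find all isomorphisms between these algebras for arbitrary discrete groups, and all automorphisms for $\RR^n$ and for centreless connected Lie groups. For these three classes, this answers a question of I.~and D.~Belti\c t\u a on the automorphisms of the elliptic $C^*$-algebra.
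\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a unimodular locally compact group. The integral operators on $L^2(G)$ whose kernels are dominated by an integrable function of $xy^{-1}$, and are uniformly continuous along the diagonals, give rise to an involutive Banach algebra $\Ac_G$. Its norm closure is the elliptic algebra $\Ec(G)$ of \cite{Ge11}. For $G=\RR^n$ this closure is generated by resolvents of elliptic operators \cite{DG04}, and for discrete $G$ it is the uniform Roe algebra.

For a class of groups containing the nilpotent ones, it was proved in \cite{BB15} that $\CC1+\Ac_G$ is inverse-closed, so spectral theory does not distinguish $\Ac_G$ from $\Ec(G)$. See \cite{FGL08} and \cite{FL16} for related results, and \cite{Om26} for the exact scope of Wiener's lemma in $\ell^1(G)$. The authors of \cite{BB15} observed that left and right translations preserve both algebras. After their Theorem~5.2 they asked for the whole group of automorphisms of $\Ec(G)$ that preserve $\Ac_G$.

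The two algebras turn out to carry very different information. For finitely generated groups, $\Ec(G)$ depends only on the bi-Lipschitz class of the word metric, and the rigidity theorems of \cite{SW13}, \cite{BB+22} and \cite{BV23} recover coarse geometry from it. We prove that $\Ac_G$ remembers the group law. If $\Ac_G$ and $\Ac_H$ are $*$-isomorphic, then $G$ and $H$ are commensurable modulo their elements with finite conjugacy classes (Corollary~\ref{comm}). If they are connected Lie groups, then they have the same Lie algebra (Theorem~\ref{lie}). In particular, a simply connected nilpotent Lie group is determined by $\Ac_G$.

We then answer the question of \cite{BB15} for three classes of groups. For discrete groups, every isomorphism is the composition of an inner automorphism with a quasi-homomorphism defined on a subgroup of finite index (Theorems~\ref{structure} and~\ref{discrete}). The outer automorphism group is therefore the abstract commensurator of $G$ when $G$ is non-amenable and ICC, and it is $\{\theta\in\mathrm{GL}_d(\RR):|\det\theta|=1\}$ when $G=\ZZ^d$. For $\RR^n$ and for centreless connected Lie groups, the outer automorphism group is $\Aut G$ (Theorem~\ref{connected}). For the other non-discrete groups, including the non-abelian nilpotent Lie groups, we do not obtain the complete list; Remark~\ref{open} explains what is missing.

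No amenability or symmetry is assumed, and isomorphisms need not be isometric. The latter point separates our results from Wendel's theorem \cite{We51} and from the rigidity of $L^p$-operator algebras in \cite{CGT24}. They are closer in spirit to Cohen's theorem \cite{Co60} for abelian group algebras.

The method has three steps. Taking atomic parts of multipliers reduces the problem to the underlying discrete groups. An average over random signs then produces a bijection which sends each diagonal into boundedly many diagonals. Finally, a counting argument shows that such a bijection is essentially a quasi-homomorphism. Concentrating the columns of a unitary and then applying Hall's marriage theorem is a strategy borrowed from the theory of Roe algebras (\cite{SW13}, \cite{WW20}). The treatment of defects in Lemma~\ref{defect} follows \cite{FK16}, and the invariant used in the appendix is a version of the flow of a unitary matrix \cite[App.~C]{Ki06}.

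Section~\ref{S2} introduces the algebras and the atomic part of a multiplier. Section~\ref{S3} contains the group theory, and Section~\ref{S4} treats discrete groups. Section~\ref{S5} deals with general locally compact groups, and Section~\ref{S6} with automorphisms in the connected case. One lemma on $\RR^n$ is proved in Appendix~A.

\subsection*{General notation}
We write $G_d$ for the discrete group underlying $G$, and $\FC(G)$ for the subgroup of elements with finite conjugacy class. The group is ICC if $\FC(G)=\{1\}$. We put $(\lambda(a)\phi)(x)=\phi(a^{-1}x)$, and $\RUC(G)$ is the algebra of bounded functions $f$ with $\|\lambda(a)f-f\|_\infty\to0$ as $a\to1$. Functions are identified with multiplication operators, and $\phi\otimes\bar\psi$ is the operator with kernel $\phi(x)\overline{\psi(y)}$. For a bijection $\sigma$, the unitary $P_\sigma$ between $\ell^2$-spaces is given by $P_\sigma\delta_x=\delta_{\sigma(x)}$.

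\section{Preliminaries on dominated operators and their atomic parts}\label{S2}

\begin{setting}
Throughout, $G$ and $H$ are unimodular second countable locally compact groups. In Sections~\ref{S3} and~\ref{S4} they are instead discrete groups of arbitrary cardinality.
\end{setting}

\begin{definition}
The algebra $\Ac_G$ consists of the operators
$$(T\phi)(x)=\int_G k(h)(x)\,\phi(h^{-1}x)\,\de h,\qquad k\in L^1(G,\RUC(G)),$$
with the norm $\|T\|_\Ac=\|k\|_1$. It is denoted $\Ac_{G,\CC}$ in \cite{BB15}. For discrete $G$ it is the algebra of matrices with $\|T\|_\Ac=\sum_g\sup_x|T(gx,x)|<\infty$.

An operator $T$ is \emph{dominated} by a finite positive measure $\mu$ if $|T\phi|\le\mu*|\phi|$ a.e.\ for all $\phi\in L^2(G)$. We write $\Dc_G$ for the algebra of dominated operators. We write $\Kc_G$ for those dominated by a function $\beta\in L^1(G)$, with the norm $\inf\|\beta\|_1$.
\end{definition}

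The elements of $\Kc_G$ are the integral operators with $|K(x,y)|\le\beta(xy^{-1})$ a.e. Left multiplication by an element of $\Dc_G$ is bounded on $\Kc_G$, and $\Ac_G$ embeds isometrically into $\Kc_G$ by \cite[Prop.~3.6]{BB15}.

We fix an approximate identity $(e_n)$ of $L^1(G)$ consisting of probability densities in $C_c(G)$. As convolution operators, the $e_n$ form an approximate identity of $\Ac_G$. For $\phi,\psi\in C_c(G)$ we have $\phi\otimes\bar\psi\in\Ac_G$. For $T\in\Ac_G$ we have $T\psi\in\RUC(G)$ and $\|T\psi\|_\infty\le\|T\|_\Ac\|\psi\|_\infty$.

\begin{lemma}\label{dom}
\begin{enumerate}
\item The operators dominated by a measure of mass at most $C$ form a convex set which is closed in the weak operator topology.
\item If $K\in\Kc_G$, then $e_mKe_n\in\Ac_G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Domination by $\mu$ means that $|\langle T\phi,\psi\rangle|\le\int\langle\lambda(g)|\phi|,|\psi|\rangle\,\de\mu(g)$ for $\phi,\psi\in C_c(G)$. The integrand belongs to $C_c(G)$, so we may pass to a vague limit of the measures. Convexity is clear.

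(2) Since $K$ is bounded for the supremum norm, the kernel $K'$ of $e_mKe_n$ satisfies $K'(ax,by)-K'(x,y)\to0$ uniformly as $a,b\to1$. Thus $k(h)(x)=K'(x,h^{-1}x)$ defines a continuous map $G\to\RUC(G)$. Its norm is bounded by the integrable function $e_m*\beta*e_n$, where $\beta$ dominates $K$.
\end{proof}

\begin{lemma}\label{spatial}
Every $*$-isomorphism $\alpha\colon\Ac_G\to\Ac_H$ is bounded and equals $\Ad U$ for a unitary $U\colon L^2(G)\to L^2(H)$, unique up to a scalar.
\end{lemma}

\begin{proof}
A nonzero projection $p\in\Ac_G$ has rank one if and only if $p\Ac_Gp=\CC p$. Hence for a unit vector $\phi\in C_c(G)$ we have $\alpha(\phi\otimes\bar\phi)=\psi\otimes\bar\psi$ with a unit vector $\psi$. The map $T\phi\mapsto\alpha(T)\psi$ is isometric, with dense domain and dense range, and extends to the required $U$. Uniqueness follows from irreducibility, and boundedness from the closed graph theorem.
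\end{proof}

Consequently the group $\Aut\Ac_G$ of $*$-automorphisms is exactly the group of automorphisms of $\Ec(G)$ that map $\Ac_G$ onto itself.

\begin{definition}
The multiplier algebra $\Mc_G$ consists of the bounded operators $T$ with $T\Ac_G\cup\Ac_GT\subseteq\Ac_G$. We let $\|T\|_\Mc$ be the norm of left multiplication by $T$ on $\Ac_G$. The automorphisms $\Ad u$ with $u\in\Mc_G$ unitary form the normal subgroup $\Inn\Ac_G$, and $\Out\Ac_G$ is the quotient.
\end{definition}

We have $\|f\|_\Mc\le\|f\|_\infty$ for $f\in\RUC(G)$, and $\|\lambda(g)\|_\Mc=1$. An isomorphism $\Ad U$ maps $\Mc_G$ boundedly onto $\Mc_H$.

Let $T\in\Mc_G$. Since $Te_n\to T$ strongly, Lemma~\ref{dom} shows that $T$ is dominated by a measure $\mu$ of mass at most $\|T\|_\Mc$. For $\phi,\psi\in C_c(G)$ with $\|\psi\|_2=1$, the function $T\phi=T(\phi\otimes\bar\psi)\psi$ is continuous, so $|T\phi|\le\mu*|\phi|$ everywhere. There are therefore finite complex measures $\mu^T_x$ with $(T\phi)(x)=\int\phi\,\de\mu^T_x$. We call the matrix
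$$T_d(x,y)=\mu^T_x(\{y\})$$
the \emph{atomic part} of $T$. It acts on $\ell^2(G)$.

\begin{proposition}\label{atomic}
The map $T\mapsto T_d$ is a contractive unital $*$-homomorphism $\Mc_G\to\Ac_{G_d}$. Each diagonal $x\mapsto T_d(x,g^{-1}x)$ is continuous, and it is uniformly continuous if $G=\RR^n$.
\end{proposition}

\begin{proof}
Contractivity follows from $|T_d(x,y)|\le\mu(\{xy^{-1}\})$.

Let $S\in\Mc_G$ and $\psi\in C_c(G)$. Then $S\psi\in C_0(G)\cap L^2(G)$, so $(TS\psi)(x)=\int S\psi\,\de\mu^T_x$ by approximation. Letting $\psi$ decrease to $1_{\{z\}}$ gives $(TS)_d(x,z)=\int S_d(y,z)\,\de\mu_x^T(y)$. The integrand has countable support, so $(TS)_d=T_dS_d$.

For $\psi\in C_c(G)$ put $\psi_x(y)=\psi(xy^{-1})$. The function $x\mapsto(T\psi_x)(x)$ is continuous, because $\psi_x$ depends continuously on $x$ in the supremum norm. When $\psi\to1_{\{g\}}$ in $L^1(\mu)$, these functions converge uniformly to $T_d(x,g^{-1}x)$. If $G=\RR^n$, they are in turn uniform limits of the functions
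$$x\mapsto(Te_m\psi_x)(x)=\bigl(\lambda(-x)Te_m\lambda(x)\psi_0\bigr)(0).$$
These are uniformly continuous, since conjugation by translations is a continuous isometric action on $\Ac_G$.

Finally, $\langle T\phi,\psi\rangle$ is the integral of $\overline{\psi(x)}\phi(y)$ against the Radon measure $\de\mu_x^T(y)\,\de x$ on $G\times G$. The measure belonging to $T^*$ is obtained by flipping the variables and conjugating. Restriction to the graph $y=g^{-1}x$ gives $(T^*)_d(g^{-1}x,x)=\overline{T_d(x,g^{-1}x)}$ for almost every $x$, and hence for every $x$ by continuity.
\end{proof}

\section{Maps of bounded type}\label{S3}

\begin{definition}
For a map $\sigma\colon G\to H$ put $S_g=\{\sigma(gx)\sigma(x)^{-1}:x\in G\}$. We say that $\sigma$ is of \emph{bounded type} if $\sup_g|S_g|<\infty$.

A map $q\colon G\to H$ is a \emph{quasi-homomorphism} if its \emph{defects} $q(xy)q(y)^{-1}q(x)^{-1}$ form a finite set.
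\end{definition}

Bounded type restricts only the cardinality of each $S_g$, and says nothing about the relative position of its elements. Nevertheless it forces the following structure.

\begin{theorem}\label{structure}
A map $\sigma\colon G\to H$ is of bounded type if and only if there are a finite-index subgroup $G_0\le G$, a transversal $L\ni1$ of $G/G_0$, a quasi-homomorphism $q\colon G_0\to H$ and a finite set $E\subseteq H$ such that
\begin{equation}\label{near}
\sigma(tx)\in E\,q(x)\qquad(t\in L,\ x\in G_0).
\end{equation}
\end{theorem}

\begin{proof}
Assume \eqref{near}, and let $Z$ be the set of defects of $q$. If $gt=t'g'$ with $t'\in L$ and $g'\in G_0$, then $\sigma(gtx)\sigma(tx)^{-1}\in EZq(g')E^{-1}$. Thus $|S_g|\le|L||Z||E|^2$.

Conversely, let $\sigma$ be of bounded type.

Step $1^\circ$. The letter $D$ will denote finite symmetric subsets of $H$ containing $1$. Call a set $D$-separated if $h'h^{-1}\notin D$ for any two of its distinct elements. Let $m\ge1$ be the largest integer such that, for every $D$, some $S_g$ contains a $D$-separated set with $m$ elements. Fix $D_0$ such that no $S_g$ contains a $D_0$-separated set with $m+1$ elements.

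For each $D\supseteq D_0$ choose $g_D\in G$ and $D$-separated elements $a_{1,D},\dots,a_{m,D}$ of $S_{g_D}$. Then $S_{g_D}\subseteq\bigcup_iD_0a_{i,D}$. Fix an ultrafilter on the directed set of all such $D$ which contains its tails. For every $x\in G$ there are $d(x)\in D_0$ and $i(x)\in\{1,\dots,m\}$ such that
$$\sigma(x)\sigma(g_D^{-1}x)^{-1}=d(x)\,a_{i(x),D}\qquad\text{for almost all }D.$$
Put $\tau(x)=d(x)^{-1}\sigma(x)$. We claim that
\begin{equation}\label{rigid}
\sigma(gx)\tau(x)^{-1}\tau(x')\sigma(gx')^{-1}\in D_0\qquad\text{for all }g\in G\text{, whenever }i(x)=i(x').
\end{equation}

Suppose that this fails for $g,x,x'$, and write $i=i(x)$. The elements $b=\sigma(gx)\tau(x)^{-1}$ and $b'=\sigma(gx')\tau(x')^{-1}$ belong to the finite set $B=S_gD_0$, and $bb'^{-1}\notin D_0$. For almost all $D$ we have
$$b\,a_{i,D}=\sigma(gx)\sigma(g_D^{-1}x)^{-1}\in S_{gg_D},$$
and likewise $b'a_{i,D}\in S_{gg_D}$. Moreover $S_{gg_D}$ meets $S_ga_{j,D}$ for each $j\ne i$. When $D\supseteq B^{-1}D_0B$, we have found $m+1$ elements of $S_{gg_D}$ which are $D_0$-separated. This contradiction proves \eqref{rigid}.

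Step $2^\circ$. Write $x\approx x'$ if the set $\{\sigma(gx)h\sigma(gx')^{-1}:g\in G\}$ is finite for some $h\in H$. This is a left-invariant equivalence relation on $G$, with at most $m$ classes by \eqref{rigid}. Hence the class $G_0$ of $1$ is a subgroup of finite index.

For each value $i$ taken by $i(\cdot)$ on $G_0$, choose $x_i\in G_0$ with $i(x_i)=i$. There are elements $h_i$ and a finite set $D_1$ such that $\sigma(gx_i)\in D_1\sigma(g)h_i$ for all $g$. For $x\in G_0$ with $i(x)=i$, put $q(x)=h_i\tau(x_i)^{-1}\tau(x)$. Then \eqref{rigid} gives
$$\sigma(gx)\in D_0D_1\,\sigma(g)\,q(x)\qquad(g\in G,\ x\in G_0).$$
This yields \eqref{near} with $E=D_0D_1\sigma(L)$. For $x,y\in G_0$, the element $\sigma(xy)$ lies both in $Eq(xy)$ and in $D_0D_1Eq(x)q(y)$. So $q$ is a quasi-homomorphism.
\end{proof}

\begin{lemma}\label{defect}
Let $\sigma$ be a bijection of bounded type, and let $q$ be as in \eqref{near}.
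\begin{enumerate}
\item The fibres of $q$ have at most $|E|$ points, and $\sigma^{-1}$ is of bounded type.
\item The defects of $q$ belong to $\FC(H)$.
\item The map $q$ induces an isomorphism of $G_0/(G_0\cap\FC(G))$ onto a finite-index subgroup of $H/\FC(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $q(xy)=z(x,y)q(x)q(y)$, with $z(x,y)$ in a finite set $Z$. Surjectivity of $\sigma$ gives $H=Eq(G_0)$.

(1) The bound on the fibres follows from the injectivity of $\sigma$. If $\sigma(tx)\sigma(t'x')^{-1}=h$, then $q(xx'^{-1})\in Z^{-1}E^{-1}hE$. So the number of possible values of $tx(t'x')^{-1}$ is bounded independently of $h$.

(2) Expanding $q(xyw)$ in two ways gives
$$q(x)z(y,w)q(x)^{-1}=z(x,yw)^{-1}z(xy,w)z(x,y).$$
Since $H=Eq(G_0)$, the element $z(y,w)$ has finitely many conjugates.

(3) By (2), $q$ induces a homomorphism $G_0\to H/\FC(H)$, whose image has finite index. For $g,x\in G_0$ we have $q(gxg^{-1})\in Z^{-1}Z\,q(g)q(x)q(g)^{-1}$. As $q$ has finite fibres, $x\in\FC(G)$ if and only if $q(x)\in\FC(H)$.
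\end{proof}

\section{Isomorphisms for discrete groups}\label{S4}

\begin{proposition}\label{key}
Let $V\colon\ell^2(G)\to\ell^2(H)$ be unitary. Suppose that for some $C$ we have $\|V\lambda(g)V^*\|_\Ac\le C$ for all $g\in G$, and $\|VfV^*\|_\Ac\le C$ for all finitely supported $f$ with $|f|\le1$. Then $V=uP_\sigma$, where $u\in\Ac_H$ is unitary and $\sigma\colon G\to H$ is a bijection of bounded type.
\end{proposition}

\begin{proof}
Put $\beta(h)=\sup_{x,y}|V(hy,x)V(y,x)|$. We first show that $\|\beta\|_1\le C$. Let $F\subseteq H$ be finite, and choose any points $x_h\in G$, $y_h\in H$ for $h\in F$. Let $f$ take independent random signs on the set $\{x_h:h\in F\}$ and vanish elsewhere. Then
$$C\ge\sum_{h\in F}\Bigl|\sum_xf(x)V(hy_h,x)\overline{V(y_h,x)}\Bigr|.$$
The expected modulus of a sum with random signs is at least the modulus of each of its terms. Hence $C\ge\sum_{h\in F}|V(hy_h,x_h)V(y_h,x_h)|$, and the claim follows.

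Let $|V(\cdot,x)|$ attain its maximum $s_x$ at $\rho(x)\in H$, so that $|V(h\rho(x),x)|\,s_x\le\beta(h)$. Choose a finite set $F$ with $\sum_{h\notin F}\beta(h)\le1/2$. Since the columns of $V$ are unit vectors, $1\le|F|s_x^2+1/2$. Thus $s_x\ge c$ for a constant $c>0$, and
\begin{equation}\label{column}
|V(h\rho(x),x)|\le\beta(h)/c.
\end{equation}
The rows of $V$ are also unit vectors, so every fibre of $\rho$ has at most $c^{-2}$ points.

For finite $F\subseteq H$, let $V_F$ retain only those entries $V(y,x)$ with $y\in F\rho(x)$. Then $\|V-V_F\|\le c^{-2}\sum_{h\notin F}\beta(h)$, so $V_F$ is invertible for a large $F$. Join $x\in G$ to $y\in H$ when $y\in F\rho(x)$. This bipartite graph is locally finite. Injectivity of $V_F$ and of $V_F^*$ gives Hall's condition on both sides. By the marriage theorem \cite{Ha48} and the Schr\"oder--Bernstein argument, there is a bijection $\sigma$ with $\sigma(x)\in F\rho(x)$ for all $x$.

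By \eqref{column}, the unitary $u=VP_\sigma^*$ belongs to $\Ac_H$. Finally
$$|S_g|=\|P_\sigma\lambda(g)P_\sigma^*\|_\Ac=\|u^*V\lambda(g)V^*u\|_\Ac\le C\|u\|_\Ac^2,$$
so $\sigma$ is of bounded type.
\end{proof}

\begin{theorem}\label{discrete}
Let $G$ and $H$ be discrete groups. The $*$-isomorphisms $\Ac_G\to\Ac_H$ are exactly the maps $\Ad(uP_\sigma)$, where $u\in\Ac_H$ is unitary and $\sigma\colon G\to H$ is a bijection of the form \eqref{near}.

The group $\Out\Ac_G$ is the group of bijections $G\to G$ of this form, modulo those for which $\{\sigma(x)x^{-1}:x\in G\}$ is finite.
\end{theorem}

\begin{proof}
The proof of Lemma~\ref{spatial} applies to discrete groups of any cardinality. By that lemma, Proposition~\ref{key} and Theorem~\ref{structure}, every $*$-isomorphism has the stated form.

Conversely, if $\sigma$ is of bounded type, then
$$\Bigl\|P_\sigma\Bigl(\sum_gf_g\lambda(g)\Bigr)P_\sigma^*\Bigr\|_\Ac\le\sum_g|S_g|\,\|f_g\|_\infty.$$
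The same estimate holds for $\sigma^{-1}$ by Lemma~\ref{defect}(1), so $\Ad P_\sigma$ is an isomorphism. It is inner exactly when $P_\sigma\in\Ac_G$, that is, when $\sigma(x)x^{-1}$ takes finitely many values.
\end{proof}

A \emph{commensuration} is an isomorphism between finite-index subgroups. Two commensurations are identified if they agree on a subgroup of finite index, and those from $G$ to itself form the group $\operatorname{Comm}(G)$.

\begin{corollary}\label{icc}
Let $G$ and $H$ be ICC groups. Modulo inner automorphisms, the $*$-isomorphisms $\Ac_G\to\Ac_H$ correspond bijectively
\begin{enumerate}
\item to all commensurations from $G$ to $H$, if $H$ is not amenable;
\item to the commensurations $G_0\to H_0$ with $[G:G_0]=[H:H_0]$, if $H$ is amenable.
\end{enumerate}
In particular, $\Out\Ac_G\cong\operatorname{Comm}(G)$ for every non-amenable ICC group.
\end{corollary}

\begin{proof}
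By Lemma~\ref{defect}, the map $q$ in \eqref{near} is a commensuration $G_0\to H_0$. If $q'$ is another choice, then the orbit of $1$ under the action $x\cdot h=q(x)hq'(x)^{-1}$ is finite. So $q=q'$ on a subgroup of finite index.

The assignment $\sigma\mapsto q$ respects composition, since $\sigma'(ey)\in S'_e\,\sigma'(y)$ for any map $\sigma'$ of bounded type, with associated sets $S'_e$. If $q$ is the identity, then \eqref{near} shows that $\Ad P_\sigma$ is inner. It remains to see which $q$ occur.

Put $k=[G:G_0]$ and $l=[H:H_0]$. A bijection satisfying \eqref{near} amounts to an equidecomposition, by finitely many left translations, of $k$ copies of $H_0$ with $H$, and hence with $l$ copies of $H_0$. If $H$ is amenable, an invariant mean forces $k=l$, and this condition is clearly sufficient. Otherwise $H_0$ is paradoxical by Tarski's theorem \cite{Pa88}, and an equidecomposition exists for all $k$ and $l$.
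\end{proof}

\begin{example}
Two non-commensurable cocompact lattices in $\mathrm{PSL}_2(\CC)$ are bi-Lipschitz equivalent by \cite{Wh99}, so their elliptic algebras are isomorphic. Their algebras $\Ac_G$ are not.
\end{example}

\begin{example}
We have $\Out\Ac_{\ZZ^d}\cong\{\theta\in\mathrm{GL}_d(\RR):|\det\theta|=1\}$. Indeed, homogenizing $q$ shows that the maps of bounded type are those at bounded distance from a linear map $\theta$. Counting lattice points in large balls shows that a bijection has $|\det\theta|=1$. Conversely, this group is generated by a reflection and the elementary shears. The shears are realized by the bijections which add $\lfloor sx_j\rfloor$ to the coordinate $x_i$, where $s\in\RR$ and $i\ne j$.
\end{example}

\section{Isomorphisms for locally compact groups}\label{S5}

In this section $\alpha=\Ad U\colon\Ac_G\to\Ac_H$ is a $*$-isomorphism. Choose $\phi_0\in C_c(G)$ and $\psi_0\in C_c(H)$ with $\langle\psi_0,U\phi_0\rangle=1$. For $\phi\in C_c(G)$ we have $U\phi=\alpha(\phi\otimes\bar\phi_0)\psi_0\in\RUC(H)$. Moreover $\|U\phi\|_\infty\le C_K\|\phi\|_\infty$ when $\phi$ is supported in a compact set $K$. The same applies to $U^*$. So there are complex Radon measures $\nu_y$ on $G$ and $\nu'_x$ on $H$ such that
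$$(U\phi)(y)=\int\phi\,\de\nu_y,\qquad(U^*\psi)(x)=\int\psi\,\de\nu'_x.$$
We put $a(y,x)=\nu_y(\{x\})$ and $a'(x,y)=\nu'_x(\{y\})$.

\begin{theorem}\label{skeleton}
There is a unitary $V\colon\ell^2(G)\to\ell^2(H)$, unique up to a scalar, such that
$$\alpha(f)_d=VfV^*,\qquad\alpha(\lambda(g))_d=V\lambda(g)V^*\qquad(f\in\RUC(G),\ g\in G).$$
It satisfies $|V(y,x)|^2=a(y,x)a'(x,y)$. Moreover $V=uP_\sigma$, where $u\in\Ac_{H_d}$ is unitary and $\sigma\colon G\to H$ is a bijection of bounded type.
\end{theorem}

\begin{proof}
By Proposition~\ref{atomic}, $\pi(T)=\alpha(T)_d$ is a $*$-representation of $\Mc_G$ on $\ell^2(H)$, and it is bounded as a map into $\Ac_{H_d}$.

Step $1^\circ$. For $f\in C_c(G)$ and $\psi\in C_c(H)$ we have $(\alpha(f)\psi)(y)=\int f\,U^*\psi\,\de\nu_y$. Letting $\psi$ decrease to $1_{\{y'\}}$ gives
\begin{equation}\label{pif}
\pi(f)(y,y')=\int f(x)\,a'(x,y')\,\de\nu_y(x).
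\end{equation}
Let $p_x$ be the spectral projection of $\pi|_{C_0(G)}$ at the point $x$. Letting $f$ decrease to $1_{\{x\}}$, we obtain
\begin{equation}\label{px}
p_x(y,y')=a(y,x)\,a'(x,y').
\end{equation}
Thus $p_x$ has rank at most one. Also $\pi(\lambda(g))p_x\pi(\lambda(g))^*=p_{gx}$.

Step $2^\circ$. Let $(f_j)$ be a locally finite partition of unity in $C_c(G)$, and put $F_n=\sum_{j\le n}f_j$. We claim that
\begin{equation}\label{nondeg}
\pi(F_n)(y,y)\to1\qquad\text{for every }y\in H.
\end{equation}

Take $\psi,\psi_1\in C_c(H)$ with $\|\psi_1\|_2=1$. The functions $\phi=U^*\psi$ and $\phi_1=U^*\psi_1$ lie in $\RUC(G)\cap L^2(G)\subseteq C_0(G)$, and $\phi\otimes\bar\phi_1\in\Ac_G$. By dominated convergence,
$$\|(1-F_n)\,\phi\otimes\bar\phi_1\|_\Ac=\int_G\sup_x|(1-F_n(x))\phi(x)\phi_1(h^{-1}x)|\,\de h\to0.$$
Applying $\alpha$ and evaluating at $\psi_1$, we see that $\alpha(F_n)\psi\to\psi$ uniformly. So the measures $\mu_y^{\alpha(F_n)}$ converge vaguely to $\delta_y$.

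On the other hand, the finite sums $\sum_j\pm\mu_y^{\alpha(f_j)}$ are uniformly bounded in norm. Hence the sequence $\mu_y^{\alpha(F_n)}$ is weakly Cauchy in the Banach space of finite measures. That space is weakly sequentially complete \cite[IV.9.4]{DS58}, so the sequence converges weakly to $\delta_y$. Evaluation on the set $\{y\}$ gives \eqref{nondeg}.

Step $3^\circ$. By \eqref{pif} and \eqref{nondeg}, the function $a'(\cdot,y)$ is nonzero for every $y$. By symmetry, $a(\cdot,x)$ is nonzero for every $x$. Then \eqref{px} shows that some $p_x$ is nonzero, and so every $p_x$ has rank one.

By symmetry again, each matrix $\bigl(a'(x,y)a(y,x')\bigr)_{x,x'}$ is a rank-one projection. In particular $a'(\cdot,y)$ has countable support. Now \eqref{pif}--\eqref{nondeg} give $\sum_xp_x(y,y)=1$ for all $y$, that is, $\sum_xp_x=1$.

Choose a unit vector $\xi$ in the range of $p_1$, and put $V\delta_g=\pi(\lambda(g))\xi$. Then $V$ is unitary and intertwines $\lambda(g)$ with $\pi(\lambda(g))$. It intertwines $f$ with $\pi(f)$ for $f\in C_0(G)$, and hence for $f\in\RUC(G)$. Uniqueness follows from irreducibility, and the formula for $|V(y,x)|^2$ from \eqref{px}.

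Every finitely supported function bounded by $1$ is a pointwise limit of functions in $C_c(G)$ bounded by $1$. By Fatou's lemma, $V$ satisfies the hypotheses of Proposition~\ref{key} for $G_d$ and $H_d$.
\end{proof}

Together with Theorem~\ref{structure} and Lemma~\ref{defect}(3), this gives the following.

\begin{corollary}\label{comm}
If $\Ac_G$ and $\Ac_H$ are $*$-isomorphic, then the abstract groups $G/\FC(G)$ and $H/\FC(H)$ have isomorphic subgroups of finite index.
\end{corollary}

Suppose now that $G$ and $H$ are connected Lie groups. They are generated by divisible subgroups, so they have no proper subgroups of finite index, and $\FC(H)$ is the centre of $H$. Hence the map $q$ associated with $\sigma$ by Theorem~\ref{structure} is defined on all of $G$, and its defects are central.

\begin{theorem}\label{lie}
Let $G$ and $H$ be connected unimodular Lie groups with $\Ac_G\cong\Ac_H$. Then $G$ and $H$ are locally isomorphic. More precisely, there are a local isomorphism $\theta$ from $G$ to $H$ and a finite central set $Z_1\subseteq H$ such that $q(h)\in Z_1\theta(h)$ for all $h$ near $1$.
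\end{theorem}

\begin{proof}
Let $Z$ be a finite symmetric central set containing $1$ and the defects of $q$. Note that $q(1)\in Z$. Choose $x_0$ and $\epsilon>0$ with $|V(1,x_0)|^2>\epsilon$. Since $V=uP_\sigma$ with $u\in\Ac_{H_d}$, there is a finite set $F\subseteq H$ such that
$$\sum_{x\,:\,y\notin Fq(x)}|V(y,x)|^2<\epsilon\qquad(y\in H).$$

Let $f\in C_c(G)$ satisfy $0\le f\le1=f(x_0)$. By Proposition~\ref{atomic}, the function $y\mapsto\sum_xf(x)|V(y,x)|^2$ is continuous, so it exceeds $\epsilon$ near $1$. Shrinking the support of $f$, we find that every $y$ near $1$ can be written as
$$y=b(y)\,q(x(y)),\qquad b(y)\in F,\qquad x(y)\to x_0\ \text{ as }y\to1.$$

Put $N=|F|$, and let $Y$ be a small element of the Lie algebra of $H$. Two of the points $\exp(jY/N!)$ with $0\le j\le N$ have the same $b$. Hence for some $1\le d\le N$ we have $\exp(dY/N!)\in Zq(h_0)$, where $h_0\to1$ as $Y\to0$. Raising to the power $N!/d$ and putting $Z_1=Z^{2N!}$, we obtain for every $k\in H$ near $1$ an element $\eta(k)\in G$ with
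$$k\in Z_1q(\eta(k)),\qquad\eta(k)\to1\ \text{ as }k\to1.$$

The element $\eta(kk')^{-1}\eta(k)\eta(k')$ lies in $q^{-1}(Z^2Z_1^3)$. This set is finite, so the element equals $1$ when $k$ and $k'$ are close to $1$. Thus $\eta$ is a continuous local homomorphism. If $\eta(k)=1$, then $k$ belongs to the finite set $Z_1Z$, so the differential of $\eta$ is injective. The same argument for $\alpha^{-1}$ shows that $\dim G=\dim H$. We may therefore take $\theta=\eta^{-1}$.
\end{proof}

\section{Automorphisms for connected Lie groups}\label{S6}

For $\theta\in\Aut G$, let $U_\theta$ be the unitary on $L^2(G)$ which is a positive multiple of $\phi\mapsto\phi\circ\theta^{-1}$. It normalizes $\Ac_G$, and the unitary associated with it by Theorem~\ref{skeleton} is $P_\theta$. We first show that inner automorphisms can be recognized from $V$.

\begin{proposition}\label{inner}
Let $G$ be a connected unimodular Lie group and $\alpha=\Ad U\in\Aut\Ac_G$. Then $U\in\Mc_G$ if and only if $V\in\Ac_{G_d}$.
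\end{proposition}

\begin{proof}
If $U\in\Mc_G$, then $V$ is a scalar multiple of $U_d$. Assume conversely that $V\in\Ac_{G_d}$.

Step $1^\circ$. We show that $U\in\Dc_G$. By Lemma~\ref{dom}(1), there is $C$ such that $UfU^*$ is dominated by a measure of mass at most $C$ for every continuous $f$ with $|f|\le1$. Choose a continuous injection $J\colon G\to\RR^N$, and put $f_\xi=e^{\ie\xi\cdot J}$. Let $\gamma_r$ be the Gaussian measure on $\RR^N$ with Fourier transform $e^{-r|v|^2}$. For $g\in G$ consider the contractions
$$Y_r=\int f_\xi\,U^*\lambda(g)\bar f_\xi\,\de\gamma_r(\xi).$$
Each $UY_r$ is dominated by a measure of mass at most $C$. For $\phi\in C_c(G)$ we have, as $r\to\infty$,
$$(Y_r\phi)(x)=\int e^{-r|J(x)-J(g^{-1}y)|^2}\phi(g^{-1}y)\,\de\nu'_x(y)\longrightarrow a'(x,gx)\,\phi(x).$$
Thus $Y_r$ converges weakly to the multiplication operator $m_g(x)=a'(x,gx)$, and $Um_g\in\Dc_G$ by Lemma~\ref{dom}(1).

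The same computation for $Y_r^*$ gives $\overline{m_g(x)}=a(gx,x)$ a.e. Therefore $|m_g(x)|^2=|V(gx,x)|^2$ a.e. Since $V\in\Ac_{G_d}$ is unitary, there is a finite set $F$ for which $m=\sum_{g\in F}|m_g|^2\ge1/2$ a.e. Then
$$U=\sum_{g\in F}(Um_g)\,\bar m_g\,m^{-1}\in\Dc_G.$$

Step $2^\circ$. Let $T\in\Ac_G$. By Step $1^\circ$ we have $UT\in\Kc_G$, and in the norm of $\Kc_G$
$$UT=\lim_nUe_nTe_n=\lim_n\alpha(e_n)\,UT\,e_n=\lim_n\lim_me_m\bigl(\alpha(e_n)UT\bigr)e_n.$$
By Lemma~\ref{dom}(2), $UT\in\Ac_G$. Finally $TU=U\alpha^{-1}(T)\in\Ac_G$.
\end{proof}

\begin{lemma}\label{drift}
Let $G=H=\RR^n$, and suppose that the local isomorphism in Theorem~\ref{lie} is the identity. Then $q(x)-x$ takes finitely many values on $\RR^n$.
\end{lemma}

The proof uses an index that plays no other role in the paper, and we give it in Appendix~A.

\begin{theorem}\label{connected}
Let $G$ be $\RR^n$, or a connected unimodular Lie group with trivial centre. The automorphisms of $\Ec(G)$ that map $\Ac_G$ onto itself are exactly the maps $\Ad(wU_\theta)$, where $w\in\Mc_G$ is unitary and $\theta\in\Aut G$. The automorphism $\theta$ is unique, so that
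$$\Aut\Ac_G=\Inn\Ac_G\rtimes\Aut G.$$
In particular, $\Out\Ac_{\RR^n}\cong\mathrm{GL}_n(\RR)$.
\end{theorem}

\begin{proof}
Let $\Ad U\in\Aut\Ac_G$, and let $\theta$ be as in Theorem~\ref{lie}. If $G=\RR^n$, then $\theta$ extends to a linear automorphism. If the centre is trivial, then $q$ is a homomorphism which equals $\theta$ near $1$. It is therefore continuous and onto. Its kernel is finite, hence central, hence trivial. So $\theta$ extends to an automorphism in this case too.

Replace $U$ by $UU_\theta^*$. This replaces $V$ by $VP_\theta^*$ and $q$ by $q\circ\theta^{-1}$, so we may assume that $\theta$ is the identity. Then $q(x)x^{-1}$ takes finitely many values: it equals $1$ in the centreless case, and Lemma~\ref{drift} applies for $\RR^n$. By \eqref{near} we have $P_\sigma\in\Ac_{G_d}$, so $V\in\Ac_{G_d}$. Proposition~\ref{inner} now gives $U\in\Mc_G$.

If $\Ad U_\theta$ is inner, then $P_\theta\in\Ac_{G_d}$, so the continuous function $\theta(x)x^{-1}$ takes finitely many values. Since $G$ is connected, $\theta$ is the identity.
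\end{proof}

\begin{remark}\label{open}
For any simply connected unimodular Lie group, Theorem~\ref{lie} associates with each element of $\Aut\Ac_G$ an automorphism $\theta\in\Aut G$. It also gives a quasi-homomorphism $x\mapsto q(x)\theta(x)^{-1}$ into a finitely generated central subgroup. By Proposition~\ref{inner}, the given automorphism of $\Ac_G$ is an inner perturbation of $\Ad U_\theta$ exactly when this map has finite range.

We do not know which maps of infinite range can occur, already for the Heisenberg group. The obstruction in Appendix~A comes from abstract homomorphisms $G\to\RR$, and these vanish on the commutator subgroup.
\end{remark}

\appendix
\section{}

We prove Lemma~\ref{drift}. Let $\Rc$ be the norm closure of $\Ac_{G_d}$ in the operators on $\ell^2(\RR^n)$. Matrices with finitely many nonzero diagonals, each of them bounded, will be called \emph{banded}; they are dense in $\Rc$. Applying an invariant mean to the main diagonal gives a tracial state $\tr$ on $\Rc$. Fix a $\QQ$-linear map $\ell\colon\RR^n\to\RR$.

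\begin{lemma}\label{flow}
There is a locally constant homomorphism $\Phi\colon\Rc^\times\to\CC$ which vanishes on diagonal operators. If $P_\kappa$ is a banded permutation matrix, then $\Phi(P_\kappa)$ is the mean of the function $y\mapsto\ell(\kappa(y)-y)$.
\end{lemma}

\begin{proof}
For banded $T$ put $(\partial T)(x,y)=\ell(x-y)T(x,y)$. If $T$ is also invertible, put $\Phi(T)=\tr(T^{-1}\partial T)$. Since $\partial$ is a derivation and $\tr$ is a trace, $\Phi$ is additive on products. It has the stated values on diagonal and permutation matrices.

Let $T_s=T+sS$ be a segment of invertible banded operators. Then
$$\frac{\de}{\de s}\Phi(T_s)=\tr\bigl(T_s^{-1}\partial S-T_s^{-1}(\partial T_s)T_s^{-1}S\bigr)=-\ie\,\frac{\de}{\de r}\Big|_{r=0}\tr\bigl(e^{\ie r\ell}\,T_s^{-1}S\,e^{-\ie r\ell}\bigr)=0.$$
So for any $T\in\Rc^\times$, the function $\Phi$ is constant on the banded operators in the open ball of radius $\|T^{-1}\|^{-1}$ about $T$. This defines the extension to $\Rc^\times$.
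\end{proof}

\begin{proof}[Proof of Lemma~\ref{drift}]
Put $\tau(x)=q(x)-x$. This quasi-homomorphism takes finitely many values near $0$. Hence all its values lie in a finitely generated subgroup $\Gamma\subseteq\RR^n$. The function
$$\chi(t)=\Phi\bigl(V\lambda(t)V^*\lambda(-t)\bigr)=\Phi\bigl(P_\sigma\lambda(t)P_\sigma^*\bigr)-\ell(t)$$
is additive in $t$. The differences $\sigma(x+t)-\sigma(x)-q(t)$ lie in a finite set independent of $x$ and $t$. So $\chi-\ell\circ\tau$ is bounded by Lemma~\ref{flow}.

It suffices to prove that $\chi(t)=0$ for small $t$. Indeed, $\chi$ then vanishes identically, so $\ell\circ\tau$ is bounded for every $\ell$. As $\Gamma$ is free abelian of finite rank, this forces $\tau$ to have finite range.

Consider the unitary $W(t)=\lambda(t)V^*\lambda(-t)V$. For $f\in\RUC(\RR^n)$, the matrix $VfV^*$ belongs to $\Ac_{G_d}$ and has uniformly continuous diagonals, by Proposition~\ref{atomic}. Thus $\lambda(-t)VfV^*\lambda(t)\to VfV^*$ in norm, and consequently
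\begin{equation}\label{central}
\|W(t)f-fW(t)\|\to0\qquad\text{as }t\to0.
\end{equation}

Let $\epsilon=1/10$, and choose a banded $u_0$ with $\|u-u_0\|\le\epsilon$. The operator
$$W_0(t)=\lambda(t)P_\sigma^*u_0^*\lambda(-t)u_0P_\sigma$$
satisfies $\|W(t)-W_0(t)\|\le3\epsilon$ and $\|W_0(t)\|\le2$. Its entry at $(x,x')$ vanishes unless $\sigma(x-t)+t-\sigma(x')$ lies in a fixed finite set. In that case $q(x-x')-\tau(t)$ also lies in a fixed finite set. Now $q$ has finite fibres, and $\tau$ takes finitely many values near $0$. So for all small $t$, the matrix $W_0(t)$ is supported on the diagonals $x-x'\in F$, where $F$ is finite and independent of $t$.

Choose $\xi_1,\dots,\xi_N\in\RR^n$ such that $|N^{-1}\sum_je^{\ie\xi_j\cdot g}|\le\epsilon/|F|$ for all $g\in F\setminus\{0\}$. Average the conjugations by the functions $e^{\ie\xi_j\cdot x}$. This average maps $W_0(t)$ to within $2\epsilon$ of its main diagonal $\Delta(t)$. By \eqref{central}, it moves $W(t)$ by at most $\epsilon$ when $t$ is small. Hence $\|W(t)-\Delta(t)\|\le6\epsilon<1$.

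Therefore the unitary $V\lambda(t)V^*\lambda(-t)=VW(t)V^*$ is joined by a segment in $\Rc^\times$ to $u\bigl(P_\sigma\Delta(t)P_\sigma^*\bigr)u^*$. The middle factor is diagonal, so $\chi(t)=0$ by Lemma~\ref{flow}.
\end{proof}

\end{document}
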